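\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\SO}{\mathsf{SO}}
\newcommand{\OO}{\mathsf{O}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\ii}{\mathsf{i}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\def\paragraph#1{\par\medskip\noindent{\it #1\hskip1em}}

\title[How symmetric can a stable relative equilibrium be?]{Point Vortices on the Sphere:\\ How Symmetric Can a Stable Relative Equilibrium Be?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

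\begin{abstract}
We extend Thomson's theorem on vortex polygons to relative equilibria with $n$-fold rotational symmetry and any number of rings. On the sphere and without polar vortices, these are saddle points of the reduced energy if $n\geq7$, whatever the vorticities, and are linearly unstable if $n\geq12$ and the vorticities have one sign. In the plane, with vorticities of one sign and no central vortex, linear stability forces $n\leq6$, the regular heptagon being the only exception. We find the sharp lower bound for the strength of the polar vortex at an energy minimum, and deduce that Fekete points have no rotational symmetry of order greater than $8$. With vorticities of both signs, on the other hand, we construct spectrally stable relative equilibria without polar vortices for every $n$.
\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
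\section{Introduction}

The stability theory of vortex patterns begins with Thomson \cite{Th83} and Havelock \cite{Ha31}, who found that a regular polygon of $n$ identical point vortices in the plane is linearly stable only for $n\leq7$. The heptagon is a degenerate case, and a proof of its nonlinear stability is given in \cite{KY02}. Larger polygons can be stabilized by a central vortex \cite{CS99}. On the sphere the limit drops to $n\leq6$ \cite{PD93,BC03}, and the stabilizing effect of polar vortices is determined in \cite{CMS03,LMR11}. A survey of such patterns, or vortex crystals, can be found in \cite{ANSTV03}.

Most symmetric relative equilibria have more than one ring \cite{LMR01}, and about these much less is known. Two rings of opposite vorticity are treated in \cite{LP02}. Laurent-Polz, Montaldi and Roberts \cite{LMR11} studied aligned and staggered pairs of rings numerically. They found no stable pair with $n\geq7$, and noted that the algebra becomes intractable as the number of rings grows. Constantineau, Garc\'{\i}a-Azpeitia, Garc\'{\i}a-Naranjo and Lessard \cite{CGGL} prove the stability of particular configurations with up to twelve vortices by computer-assisted methods. In the opposite, mean-field, limit Garc\'{\i}a-Azpeitia and Hudson \cite{GH26} show that vorticity carried by a smooth closed curve in the plane never minimizes the energy locally.

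It is natural to ask whether the number seven belongs to the polygon or to its symmetry. Could a large crystal, with many rings of well chosen strengths, be stable with 8-fold or 100-fold symmetry? In this paper we answer that question, making no assumption on the number of rings, their latitudes or their relative phases.

We do not diagonalize the Hessian, and we never need to know where the rings are. Instead we play two kinds of perturbation against each other. Perturbations of a single ring show that no ring of a stable configuration can be too strong. The perturbation $\delta z=z^{1-\ell}$, in a stereographic coordinate, shows that some ring must be strong enough. It can be used because the equilibrium equations and the symmetry make the Hessian act on it by a pointwise multiplier. The two bounds are set up in Sections \ref{sec:setup} and \ref{sec:modes}, and without polar vortices they become incompatible exactly at $n=7$.

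Section \ref{sec:formal} concerns \emph{formal stability}, meaning definiteness of the reduced Hessian. This is the criterion behind the Lyapounov stable regions of \cite{LMR11}. We show in Theorem \ref{thm:saddle} that without polar vortices the reduced Hessian is indefinite for all $n\geq7$ and all vorticities. The case of two rings proves the observation of \cite{LMR11} as far as formal stability is concerned. If polar vortices are present, then at an energy minimum one of them must be strong enough to stabilize the weakest ring on its own (Theorem \ref{thm:pole}). Hence, for any number of points, a local minimizer of the logarithmic energy on the sphere has no rotational symmetry of order greater than $8$ (Corollary \ref{cor:identical}).

In Section \ref{sec:linear} we turn to linear stability for vorticities of one sign. In the plane this is governed by the energy, as shown by G.~Roberts \cite{Ro13}, and we obtain the exact analogue of Thomson's theorem: without a central vortex, a stable crystal has $n\leq6$ or is the regular heptagon (Theorem \ref{thm:plane}). On the sphere a saddle point can be linearly stable even when all vorticities are positive \cite[\S6]{LMR11}. We bound this gyroscopic effect independently of the number of rings, and obtain linear instability for $n\geq12$ (Theorem \ref{thm:sphere}). We have not decided the cases $7\leq n\leq11$.

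Finally, Section \ref{sec:dipoles} shows that the sign condition cannot be removed. For every $n$, a suitable zigzag chain of weak dipoles is a spectrally stable relative equilibrium with $n$-fold symmetry (Theorem \ref{thm:dipoles}).

The following table collects the results for configurations with no vortex on the axis of symmetry.

\medskip
\begin{center}
\begin{tabular}{lllll}
\hline
\rule{0pt}{12pt}surface & vorticities & stability & restriction on $n$ & \\
\hline
\rule{0pt}{12pt}sphere & arbitrary & formal & $n\leq6$ (sharp) & \S\,\ref{sec:formal}\\
plane & one sign & spectral & $n\leq6$, or the heptagon (sharp) & \S\,\ref{sec:plane}\\
sphere & one sign & spectral & $n\leq11$ & \S\,\ref{sec:sphere}\\
sphere & arbitrary & spectral & none & \S\,\ref{sec:dipoles}\\
\hline
\end{tabular}
\end{center}

\paragraph{Notation}
A configuration is \emph{$\CC_n$-symmetric} if the rotation through $2\pi/n$ about the vertical axis permutes the vortices and preserves their vorticities. The non-polar vortices then fall into orbits of size $n$, which we call \emph{rings}. We assume that $n\geq3$ and that there is at least one ring. Different rings may share a latitude, and no reflexion symmetry is assumed. The polar vorticities are $\kappa_N$ and $\kappa_S$, with the value $0$ at a vacant pole. We write $\kappa_{\min}$ for the least absolute value of the vorticity of a non-polar vortex, and
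\[
M=\left[\frac{n^2}4\right],\qquad \lambda_n=\frac{M-2(n-1)}4 .
\]
Thus $\lambda_7=0$, $\lambda_8=\frac12$, $\lambda_9=1$, and $\lambda_n$ increases thereafter.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Point vortices and stability theory}\label{sec:setup}

In this section we fix the terminology and compute the second variation of the energy in coordinates suited to the symmetry.

\subsection{Relative equilibria}
Vortices $x_i\in S^2\subset\R^3$ with non-zero vorticities $\kappa_i$ form a Hamiltonian system. The symplectic form is the sum of the area forms weighted by the $\kappa_i$, and the Hamiltonian and momentum map are
\[
H=-\sum_{i<j}\kappa_i\kappa_j\ln\|x_i-x_j\|^2,\qquad \Phi=\sum_i\kappa_ix_i .
\]
The angular velocity of a $\CC_n$-symmetric relative equilibrium is fixed by $\CC_n$, and so is vertical. The relative equilibrium is therefore a critical point of the augmented Hamiltonian $H_\xi=H-\xi\Phi_3$ for some $\xi\in\R$.

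The \emph{reduced Hessian} is the restriction of $\dd^2H_\xi$ to the symplectic slice. This slice is a complement in $\ker\dd\Phi$ to the group directions, which are null, so the reduced Hessian is semidefinite exactly when $\dd^2H_\xi$ is semidefinite on $\ker\dd\Phi$. If the reduced Hessian is definite, the relative equilibrium is \emph{formally stable}. It is then Lyapounov stable modulo the rotations that fix its momentum \cite{Pa92}.

The relative equilibrium is \emph{spectrally stable} if all eigenvalues of the linearization in the rotating frame are purely imaginary, and \emph{linearly unstable} otherwise. It makes no difference whether one uses the whole tangent space or the slice, since the extra eigenvalues are $0$ and $\pm\ii\xi$.

Let $K$ be the total vorticity, polar vortices included. Changing the sign of every vorticity changes the signs of $K$ and $\xi$ and leaves $H_\xi$ unaltered. Turning the sphere upside down changes the sign of $\xi$ alone. We therefore assume throughout that
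\begin{equation}\label{eq:normal}
K\geq0,\qquad \xi\geq0 .
\end{equation}

\subsection{The second variation}
From here to the end of Section \ref{sec:linear} the polar vortices are held fixed, and the indices $i,j$ run over the non-polar vortices. Let $\theta_i$ and $\phi_i$ be co-latitude and longitude, and put
\[
z_i=\tan(\theta_i/2)\,\ee^{\ii\phi_i},\qquad \rho_i=\ln|z_i|^2,\qquad h_i=\cos\theta_i,\qquad \sigma_i=\sin^2\theta_i .
\]
Since $\|x_i-x_j\|^2=4|z_i-z_j|^2/\big((1+|z_i|^2)(1+|z_j|^2)\big)$, we have, up to a constant,
\begin{equation}\label{eq:H}
H_\xi=-\sum_{i<j}\kappa_i\kappa_j\ln|z_i-z_j|^2+\sum_i\kappa_i\big(V_i(\rho_i)-\kappa_N\rho_i\big),
\end{equation}
where $V_i(\rho)=(K-\kappa_i)\ln(1+\ee^\rho)+\xi\tanh(\rho/2)$. The first two derivatives $t_i=V_i'(\rho_i)$ and $d_i=V_i''(\rho_i)$ are
\begin{equation}\label{eq:td}
t_i=\tfrac12(K-\kappa_i)(1-h_i)+\tfrac12\xi\sigma_i,\qquad
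d_i=\tfrac14\sigma_i(K-\kappa_i+2\xi h_i).
\end{equation}

Replace $z_i$ by $z_i\ee^{u_i}$ and expand \eqref{eq:H} in $u$. The vanishing of the linear term gives the equilibrium equations
\begin{equation}\label{eq:equilibrium}
\sum_{j\neq i}\kappa_j\,\frac{z_i}{z_i-z_j}=t_i-\kappa_N .
\end{equation}
Put $p_{ij}=z_iz_j/(z_i-z_j)^2$. The quadratic term of $\ln(z_i\ee^{u_i}-z_j\ee^{u_j})$ is $-\frac12p_{ij}(u_i-u_j)^2$, so the quadratic term of $H_\xi$ is
\begin{equation}\label{eq:Q}
\begin{split}
Q(u)&=2\sum_i\kappa_id_i(\Re u_i)^2+\Re\sum_{i<j}\kappa_i\kappa_jp_{ij}(u_i-u_j)^2\\
&=\sum_i\kappa_id_i|u_i|^2+\Re\sum_i\kappa_iu_i(Bu)_i .
\end{split}
\end{equation}
Here $B$ is the complex linear operator
\[
(Bu)_i=d_iu_i+\sum_{j\neq i}\kappa_jp_{ij}(u_i-u_j),
\]
and the bilinear form $\langle u,v\rangle_B=\sum_i\kappa_iv_i(Bu)_i$ is symmetric.

For vortices in the plane, let $z_i$ be the position and $\kappa_N$ the vorticity at the centre. Then \eqref{eq:H} holds with $V_i(\rho)=\xi\ee^\rho$. Equations \eqref{eq:equilibrium} and \eqref{eq:Q} are unchanged, and we put $\sigma_i=|z_i|^2$, so that $t_i=d_i=\xi\sigma_i$.

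%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Fourier modes for any number of rings}\label{sec:modes}

Let $\zeta=\ee^{2\pi\ii/n}$. For $m\in\Z/n\Z$, let $U_m$ be the space of vectors $u$ such that $u_j=\zeta^mu_i$ whenever $z_j=\zeta z_i$. Its complex dimension is the number of rings, and it is invariant under $B$. Put $W_m=U_m+U_{-m}$.

The map $\dd\Phi$ is equivariant, and only the modes $0$ and $\pm1$ occur in $\R^3$. Hence $W_m\subset\ker\dd\Phi$ for $2\leq m\leq n-2$. The purely imaginary vectors of $U_0$, which rotate each ring rigidly, also lie in $\ker\dd\Phi$.

\subsection{Perturbing one ring}
For a ring $R$, write $\kappa_R$, $d_R$, etc.\ for the common values on $R$, and $\one_R$ for its indicator function. Put $E_R=\sum_{j\notin R}\kappa_jp_{ij}$, which does not depend on $i\in R$.

\begin{lemma}\label{lem:ring}
Let $0\leq m<n$. If $u\in W_m$ is supported on $R$, then
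\[
(Bu)_i=\big(d_R+E_R-\tfrac12m(n-m)\kappa_R\big)u_i\qquad(i\in R).
\]
If moreover $u$ is real and $\sum u_i^2=1$, then
\begin{align}
Q(u)&=2\kappa_Rd_R+\kappa_R\Re E_R-\tfrac12m(n-m)\kappa_R^2,\label{eq:radial}\\
Q(\ii u)&=-\kappa_R\Re E_R+\tfrac12m(n-m)\kappa_R^2 .\label{eq:angular}
\end{align}
\end{lemma}

\begin{proof}
If $z_j=\zeta^sz_i$ then $p_{ij}=-1/(4\sin^2(\pi s/n))$. The first formula follows from the classical sum
\[
\sum_{s=1}^{n-1}\frac{1-\zeta^{\pm ms}}{4\sin^2(\pi s/n)}=\frac{m(n-m)}2,
\]
and the other two then follow from \eqref{eq:Q}.
\end{proof}

\subsection{Perturbing all the rings}
The next identity is the key to the paper. Matrices with entries $(z_i-z_j)^{-2}$ are known to act simply on powers at the zeros of the classical polynomials \cite{ABCOP}. Here the power is negative, and the symmetry removes all the non-local terms.

\begin{lemma}\label{lem:power}
Let $1\leq\ell\leq n$, and define $u\in U_{-\ell}$ by $u_i=z_i^{-\ell}$. Then $(Bu)_i=b_iu_i$, where
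\begin{equation}\label{eq:b}
b_i=d_i-\ell(t_i-\kappa_N)+\tfrac12\ell(\ell-1)\kappa_i .
\end{equation}
\end{lemma}

\begin{proof}
With $y=z_i/z_j$,
\[
\frac{p_{ij}(u_i-u_j)}{u_i}=\frac{y(1-y^\ell)}{(1-y)^2}=-\ell\,\frac{z_i}{z_i-z_j}-\sum_{q=1}^{\ell-1}(\ell-q)y^q .
\]
Multiply by $\kappa_j$ and sum over $j\neq i$. The first term gives $-\ell(t_i-\kappa_N)$, by \eqref{eq:equilibrium}. For $0<q<n$ the sum of $z_j^{-q}$ over any ring is zero, so $\sum_{j\neq i}\kappa_jy^q=-\kappa_i$. The remaining terms therefore give $\frac12\ell(\ell-1)\kappa_i$.
\end{proof}

\begin{proposition}\label{prop:two}
Let $2\leq\ell\leq n-2$. Suppose that $Q\geq0$ on $W_\ell$ and on the purely imaginary vectors of $U_0$. Then
\begin{equation}\label{eq:upper}
4\kappa_id_i\geq\ell(n-\ell)\kappa_i^2\quad\text{for every }i,
\end{equation}
and
\begin{equation}\label{eq:lower}
\sum_i\frac{\kappa_i}{d_i}\,(b_i^2-d_i^2)\,|z_i|^{-2\ell}\leq0 .
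\end{equation}
In particular $|b_i|\leq|d_i|$ for some $i$.
\end{proposition}

\begin{proof}
Adding \eqref{eq:radial} for $m=\ell$ to \eqref{eq:angular} for $m=0$ gives \eqref{eq:upper}. In particular $\|w\|^2=\sum\kappa_id_i|w_i|^2$ is a Hermitian norm.

For $w\in W_\ell$ we have $Q(\ee^{\ii\alpha}w)\geq0$ for all real $\alpha$, so $|\langle w,w\rangle_B|\leq\|w\|^2$. By polarization,
\[
|\langle u,v\rangle_B|\leq\tfrac12(\|u\|^2+\|v\|^2)\qquad(u,v\in W_\ell).
\]
Take $u$ as in Lemma \ref{lem:power} and $v_i=b_i\bar u_i/d_i$. Then $v\in U_\ell$ and $\langle u,v\rangle_B=\|v\|^2$. Hence $\|v\|^2\leq\|u\|^2$, which is \eqref{eq:lower}.
\end{proof}

From now on $\ell=[n/2]$, so that $\ell(n-\ell)=M$. We record the identity
\begin{equation}\label{eq:lambda}
\tfrac14(\ell-2)M-\tfrac12\ell(\ell-1)=\ell\lambda_n .
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
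\section{Formal stability: arbitrary vorticities}\label{sec:formal}

In this section the vortices lie on the sphere and their vorticities may have either sign. We begin with energy minima.

\begin{theorem}\label{thm:pole}
Let $n\geq7$. If the reduced Hessian of a $\CC_n$-symmetric relative equilibrium, normalized by \eqref{eq:normal}, is positive semidefinite, then
\[
\kappa_N>\lambda_n\,\kappa_{\min}.
\]
In particular there is a vortex at the North pole.
\end{theorem}

\begin{proof}
Proposition \ref{prop:two} applies. Choose $i$ with $|b_i|\leq|d_i|$. By \eqref{eq:upper}, $d_i$ has the sign of $\kappa_i$ and $|d_i|\geq M|\kappa_i|/4$.

Suppose that $\kappa_i>0$. From \eqref{eq:td},
\begin{equation}\label{eq:curvature}
t_i=\frac{2d_i}{1+h_i}+\frac\xi2(1-h_i)^2>d_i .
\end{equation}
The inequality $b_i\geq-d_i$, with \eqref{eq:b} and \eqref{eq:lambda}, now gives
\[
\ell\kappa_N\geq\ell t_i-2d_i-\tfrac12\ell(\ell-1)\kappa_i>(\ell-2)d_i-\tfrac12\ell(\ell-1)\kappa_i\geq\ell\lambda_n\kappa_i .
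\]

Suppose instead that $\kappa_i<0$. Then $K-\kappa_i>0$, and \eqref{eq:td} gives $t_i>\frac12\xi\sigma_i>-d_i$. The inequality $b_i\geq d_i$ gives $\kappa_N>t_i$. Therefore $\kappa_N>|d_i|\geq M|\kappa_i|/4>\lambda_n|\kappa_i|$.
\end{proof}

With vorticities of both signs, a formally stable relative equilibrium can also be a maximum of the energy, so this case has to be excluded separately.

\begin{theorem}\label{thm:saddle}
Let $n\geq7$. The reduced Hessian of a $\CC_n$-symmetric relative equilibrium with no polar vortex takes both positive and negative values. In particular no such relative equilibrium is formally stable.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:pole} the reduced Hessian is not positive semidefinite. Suppose that it is negative semidefinite. Adding \eqref{eq:radial} for $m=2$ to \eqref{eq:angular} for $m=\ell$ gives
\[
2\kappa_id_i+\big(\tfrac12M-n+2\big)\kappa_i^2\leq0 .
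\]
Since $\frac12M-n+2\geq1$ for $n\geq7$, we have $|\kappa_i|\leq-2\operatorname{sign}(\kappa_i)\,d_i$. By \eqref{eq:td} this is the same as
\begin{equation}\label{eq:max}
|\kappa_i|(1+h_i^2)\leq-\operatorname{sign}(\kappa_i)\,\sigma_i(K+2\xi h_i).
\end{equation}
As $K\geq0$, there are positive vortices. It follows from \eqref{eq:max} that $\xi>0$, that the positive vortices have $h_i<0$, and that they lie to the south of all the negative ones.

The real part of \eqref{eq:equilibrium}, with $\kappa_N=\kappa_S=0$, is
\begin{equation}\label{eq:force}
\xi\sigma_i-(K-\kappa_i)h_i=\sum_{j\neq i}\kappa_j\,\frac{|z_i|^2-|z_j|^2}{|z_i-z_j|^2}.
\end{equation}
Multiply by $\kappa_i$ and sum over the positive vortices. On the right, the terms with $\kappa_j>0$ cancel in pairs and those with $\kappa_j<0$ are negative, so the total is at most $0$. On the other hand, for a positive vortex \eqref{eq:max} gives
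\[
\kappa_i|h_i|\leq\frac{2h_i^2}{1+h_i^2}\,\xi\sigma_i<\xi\sigma_i .
\]
The left side of \eqref{eq:force} is then at least $\xi\sigma_i-\kappa_i|h_i|>0$. This is a contradiction.
\end{proof}

The equilibria of identical vortices are the critical points of the logarithmic energy $-\sum\ln\|x_i-x_j\|$, whose global minimizers are the \emph{Fekete points}.

\begin{corollary}\label{cor:identical}
Let a configuration of three or more identical vortices be a local minimum of $H$ on its momentum level set. Then its rotational symmetries have order at most $8$, and its symmetry group in $\OO(3)$ has order at most $120$. If it is a local minimum of $H$ itself, a rotational symmetry has order at most $6$ unless both ends of its axis are occupied.
\end{corollary}

\begin{proof}
Here $\kappa_N$ is $0$ or $\kappa_{\min}$, and $\lambda_n\geq1$ for $n\geq9$. So Theorem \ref{thm:pole} gives the first claim. The group of rotational symmetries is then cyclic or dihedral of order at most $16$, or polyhedral of order at most $60$, which gives the second. At an equilibrium $\xi=0$, so either end of the axis can serve as North pole.
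\end{proof}

\paragraph{Discussion of results}
\begin{itemize}
\item Theorem \ref{thm:saddle} is sharp: a single ring with $n\leq6$ is formally stable when it is close to a pole \cite[Theorem 5.2]{LMR11}.
\item Theorem \ref{thm:pole} is sharp for every $n\geq7$. By \cite[Theorem 6.2]{LMR11}, if $\lambda_n<\kappa_N<(n-1)^2/4$ then a ring of unit vortices close enough to the North polar vortex has positive definite reduced Hessian. So additional rings never lower the threshold. Taking $n=8$ and $\kappa_N=1$ shows that the first bound in Corollary \ref{cor:identical} is attained.
\item The curvature of the sphere enters through the strict inequality \eqref{eq:curvature}. In the plane this becomes an equality, which is what allows the heptagon to survive.
\end{itemize}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Linear stability: vorticities of one sign}\label{sec:linear}

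Throughout this section all the vorticities are positive.

\subsection{The linearization}
In the variables $\eta_i=\sqrt{\kappa_i\sigma_i}\,u_i$ the symplectic form is the standard one, and
\[
Q=\sum_ia_i|\eta_i|^2+\Re(\eta^TA\eta),\qquad a_i=d_i/\sigma_i .
\]
Here $A$ is the complex symmetric matrix of the operator $\sigma^{-1}B$ in these variables. Its off-diagonal entries are $-p_{ij}\sqrt{\kappa_i\kappa_j/\sigma_i\sigma_j}$. The spaces $U_m$ are mutually orthogonal and invariant under $A$ and $a=\diag(a_i)$. We write $A_m$ for the restriction of $A$ to $U_m$.

Displacements of the polar vortices belong to the modes $\pm1$. In the other modes the linearized equation is, up to a real constant factor, $\dot\eta=-\ii(a\eta+\bar A\bar\eta)$. After complexification, the mode $m\neq\pm1$ is therefore governed by $-\ii\LL_m$, where
\begin{equation}\label{eq:L}
\LL_m=\begin{pmatrix}a&A_m^*\\-A_m&-a\end{pmatrix}\quad\text{on }U_m\oplus U_m .
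\end{equation}
Spectral stability implies that each of these matrices has real spectrum.

We use $\|\cdot\|$ for the operator norm and $\|X\|_p=(\tr(X^*X)^{p/2})^{1/p}$ for the Schatten norms. The following estimate does not depend on the size of the matrices. Its proof is the usual argument for the case $p=4$ of Matsaev's theorem on Volterra operators \cite{GK70}.

\begin{lemma}\label{lem:matsaev}
Let $a$ and $A$ be square matrices, with $a$ Hermitian. If $\LL=\left(\begin{smallmatrix}a&A^*\\-A&-a\end{smallmatrix}\right)$ has real spectrum, then
\[
\|A\|^2\leq\|a\|^2+(1+\sqrt2)\,\|[a,A]\|_4 .
\]
\end{lemma}

\begin{proof}
Put $X=[a,A]$. Then $\LL^2=P+\ii S$, with Hermitian matrices $P$ and $S$ given by
\[
P=\begin{pmatrix}a^2-A^*A&0\\0&a^2-AA^*\end{pmatrix},\qquad \ii S=\begin{pmatrix}0&-X^*\\X&0\end{pmatrix}.
\]
In a suitable orthonormal basis $\LL^2=D+T$, where $D\geq0$ is diagonal and $T$ is strictly upper triangular. Thus $T=P_0+\ii S$ with $P_0=P-D\leq P$. The real part of $\tr T^4=0$, together with H\"older's inequality, gives
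\[
\|P_0\|_4^4+\|S\|_4^4=4\tr(P_0^2S^2)+2\tr(P_0SP_0S)\leq6\|P_0\|_4^2\|S\|_4^2 .
\]
Hence $\|P_0\|_4\leq(1+\sqrt2)\|S\|_4=2^{1/4}(1+\sqrt2)\|X\|_4$.

Each block of $P$ has an eigenvalue not exceeding $\|a\|^2-\|A\|^2$. So $P_0$ has two such eigenvalues, and $\|P_0\|_4\geq2^{1/4}(\|A\|^2-\|a\|^2)$.
\end{proof}

If $a$ is a positive scalar, the lemma gives $\|A_m\|\leq a$ for $m\neq\pm1$. In that case spectral stability implies $Q\geq0$ on $W_0$ and on $W_\ell$; in the plane this goes back to \cite{Ro13}. The same applies to equilibria of identical vortices on the sphere, by \eqref{eq:td}. Since the proof of Theorem \ref{thm:pole} uses only these two spaces, all the conclusions of Corollary \ref{cor:identical} hold for spectrally stable equilibria.

\subsection{The plane}\label{sec:plane}

\begin{theorem}\label{thm:plane}
Let $n\geq7$, and consider a spectrally stable $\CC_n$-symmetric relative equilibrium of positive vortices in the plane, with central vorticity $\kappa_N\geq0$. Then either $\kappa_N>\lambda_n\kappa_{\min}$, or there is only one ring and $\kappa_N=\lambda_n\kappa_{\min}$. In particular:
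\begin{enumerate}
\item if there is no central vortex, the configuration is the regular heptagon;
\item if the vortices are identical, then $n\leq8$ or the configuration is the centred regular nonagon.
\end{enumerate}
\end{theorem}

\begin{proof}
Multiplying \eqref{eq:equilibrium} by $\kappa_i$ and summing shows that $\xi>0$. Since $a_i=\xi$ for all $i$, we have $Q\geq0$ on $W_0$ and $W_\ell$, and Proposition \ref{prop:two} applies.

Suppose that $\kappa_N\leq\lambda_n\kappa_{\min}$. Using $t_i=d_i$, \eqref{eq:upper} and \eqref{eq:lambda}, we find for every $i$ that
\[
b_i+d_i=\ell\kappa_N-(\ell-2)d_i+\tfrac12\ell(\ell-1)\kappa_i\leq\ell(\kappa_N-\lambda_n\kappa_i)\leq0 .
\]
So no term of \eqref{eq:lower} is negative, and therefore all of them vanish. As $\ell>2$, this means that $\kappa_N=\lambda_n\kappa_i$ and $4d_i=M\kappa_i$ for every $i$.

Thus \eqref{eq:upper} is an equality, and both of the non-negative quantities added to obtain it are zero. In particular $Q(\ii\one_R)=0$ for each ring $R$, so $\ii\one_R$ lies in the kernel of the semidefinite form $Q|_{W_0}$. If there were a second ring $R'$, pairing with the complex multiples of $\one_{R'}$ would give $\langle\one_R,\one_{R'}\rangle_B=0$. But for any $z\in R$ and $w\in R'$,
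\[
\langle\one_R,\one_{R'}\rangle_B=-\kappa_R\kappa_{R'}\sum_{i\in R,\,j\in R'}p_{ij}=-\kappa_R\kappa_{R'}\,\frac{n^3z^nw^n}{(z^n-w^n)^2}\neq0 .
\]
Hence there is only one ring. The last two claims follow from $\lambda_7=0$, $\lambda_9=1$ and the monotonicity of $\lambda_n$.
\end{proof}

\subsection{The sphere}\label{sec:sphere}
On the sphere $a_i$ depends on the latitude, and we have to estimate the commutator in Lemma \ref{lem:matsaev}. We use a matrix version of the Gagliardo--Nirenberg inequality.

\begin{lemma}\label{lem:GN}
If $h$ is Hermitian, then $\|[h,A]\|_4^2\leq3\,\|A\|\,\|[h,[h,A]]\|_2$.
\end{lemma}

\begin{proof}
Put $X=[h,A]$ and $Y=[h,X]$, so that $[h,X^*]=-Y^*$. Then
\[
\|X\|_4^4=\tr\big([h,A]X^*XX^*\big)=-\tr\big(A\,[h,X^*XX^*]\big).
\]
The Leibniz rule gives three terms, each of modulus at most $\|A\|\,\|Y\|_2\|X\|_4^2$.
\end{proof}

Define
\[
\beta_n=1+\frac{13}{5\sqrt n},\qquad \lambda_n'=\frac14\left(\frac{(\ell-1)(n-\ell)}{\beta_n}-n-\ell+1\right).
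\]

\begin{theorem}\label{thm:sphere}
Let $n\geq12$. A spectrally stable $\CC_n$-symmetric relative equilibrium of positive vortices on the sphere, oriented so that $\xi\geq0$, satisfies
\[
\kappa_N>\lambda_n'\,\kappa_{\min}>0 .
\]
In particular, the relative equilibrium is linearly unstable if it has no polar vortex, or if the vortices are identical and $n\geq14$.
\end{theorem}

\begin{proof}
Rescale the vorticities so that $K+2\xi=4$, and put $g=K/4\in(0,1]$. Then $\xi/2=1-g$, and \eqref{eq:td} gives
\begin{equation}\label{eq:at}
|a_i|\leq1-\tfrac14\kappa_i\leq t_i/\sigma_i .
\end{equation}
Let $m$ be $0$ or $n-\ell$. On $U_m$ we use an orthonormal basis with one vector supported on each ring. In this basis $h=\diag(h_R)$ and $\kappa=\diag(\kappa_R)$ are diagonal matrices, and
\begin{equation}\label{eq:comm}
[a,A_m]=(1-g)[h,A_m]-\tfrac14[\kappa,A_m].
\end{equation}

(i) We first estimate $Y=[h,[h,A_m]]$. Its entry $Y_{RR'}$ vanishes unless the two rings have different co-latitudes $\theta$ and $\theta'$. In that case let $y<1$ be the ratio of the two values of $|z|$. Expanding $p_{ij}$ as a power series and summing over one ring gives
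\[
|(A_m)_{RR'}|\leq\frac{\sqrt{\kappa_R\kappa_{R'}}}{\sin\theta\sin\theta'}\;n\sum_{q\in I}qy^q,
\]
where $I$ is the set of positive integers in one of the classes $\pm m$ modulo $n$.

Every $q\in I$ is at least $\ell$. So for $|j|<\ell$,
\[
(q+j)y^j+(q-j)y^{-j}\geq2\sqrt{q^2-j^2}\geq2q(1-j^2/\ell^2).
\]
Summing over $j$, and using $n\leq2\ell+1$ and $\ell\geq5$,
\[
\sum_{|j|<\ell}(q+j)y^{q+j}\geq\frac{4\ell^2-1}{3\ell}\,qy^q\geq\frac{3n}5\,qy^q .
\]
The ranges of $q+j$ for different $q\in I$ are disjoint. Therefore
\[
n\sum_{q\in I}qy^q\leq\frac53\,\frac y{(1-y)^2}=\frac53\,\frac{\sin\theta\sin\theta'}{4\sin^2\frac12(\theta-\theta')} .
\]
Since $(h_R-h_{R'})^2\leq4\sin^2\frac12(\theta-\theta')$, we obtain $|Y_{RR'}|\leq\frac53\sqrt{\kappa_R\kappa_{R'}}$. As $\sum_R\kappa_R\leq K/n=4g/n$, it follows that $\|Y\|_2\leq20g/(3n)$.

(ii) Next we show that $\beta=\|A_m\|$ is less than $\beta_n$. By Lemma \ref{lem:GN} and (i), $\|[h,A_m]\|_4\leq\sqrt{20g\beta/n}$. Also $\|[\kappa,A_m]\|_4\leq2\beta\|\kappa\|_4\leq8g\beta/n$. So Lemma \ref{lem:matsaev}, \eqref{eq:at} and \eqref{eq:comm} give
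\begin{equation}\label{eq:beta}
\beta^2\leq1+(1+\sqrt2)\left((1-g)\sqrt{\frac{20g\beta}n}+\frac{2g\beta}n\right).
\end{equation}
Suppose that $\beta\geq\beta_n$. The right side of \eqref{eq:beta}, divided by $\beta^2$, decreases with $\beta$, so \eqref{eq:beta} also holds with $\beta_n$ in place of $\beta$. Since $\beta_n\leq5n/16$, we have $2\beta_n/n\leq\frac14\sqrt{20\beta_n/n}$. The maximum of $(1-g)\sqrt g+g/4$ is $13/27$, attained at $g=4/9$. Hence
\[
\beta_n^2-1\leq(1+\sqrt2)\,\frac{13}{27}\sqrt{\frac{20\beta_n}n}<\frac{26}5\sqrt{\frac{\beta_n}n},
\]
the first constant being $5.198\ldots$ once $\sqrt{20}$ is included. But $\beta_n^2-1\geq2(\beta_n-1)\sqrt{\beta_n}=\frac{26}5\sqrt{\beta_n/n}$, which is a contradiction.

(iii) By Lemma \ref{lem:ring}, the diagonal entries of $A_0$ and $A_{n-\ell}$ at the ring $R$ differ by $M\kappa_R/(2\sigma_R)$. By (ii), therefore,
\[
\kappa_i\leq\kappa_i/\sigma_i<4\beta_n/M\quad\text{for every }i .
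\]
By Lemma \ref{lem:power}, $A_{n-\ell}$ multiplies the components of a certain vector by $b_i/\sigma_i$. So $|b_i|/\sigma_i<\beta_n$ for some $i$. With $r=\kappa_N/\kappa_i$, equations \eqref{eq:b} and \eqref{eq:at} give
\[
\beta_n>-\frac{b_i}{\sigma_i}\geq(\ell-1)\Big(1-\frac{\beta_n}M\Big)-\frac{4\beta_n}{n-\ell}\Big(r+\frac{\ell-1}2\Big).
\]
Multiplying by $(n-\ell)/\beta_n$ and using $(\ell-1)/\ell<1$, we obtain $r>\lambda_n'$.

Finally, $4\lambda_n'$ equals $\ell(\ell-1)/\beta_n-3\ell+1$ for even $n$, and $(\ell^2-1)/\beta_n-3\ell$ for odd $n$. For $n\geq12$ we have $\beta_n<1.76$, which gives $\lambda_n'>0$. For $n\geq14$ we have $\beta_n<1.7$, which gives $\lambda_n'>1$.
\end{proof}

\paragraph{Discussion of results}
\begin{itemize}
\item Both $\lambda_n$ and $\lambda_n'$ are asymptotic to $n^2/16$. So the bound on the polar vorticity in Theorem \ref{thm:sphere} is asymptotically sharp.
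\item For $7\leq n\leq11$ and no polar vortex, the relative equilibria are saddle points by Theorem \ref{thm:saddle}. We do not know whether, with positive vorticities, any of them is spectrally stable.
\end{itemize}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Vorticities of both signs: chains of dipoles}\label{sec:dipoles}

In this final section we show that no bound on $n$ follows from spectral stability alone.

\begin{theorem}\label{thm:dipoles}
For every $n\geq3$ there is a spectrally stable $\CC_n$-symmetric relative equilibrium on the sphere with no polar vortex.
\end{theorem}

The vortices are grouped into weak dipoles, each travelling along its own circle of latitude. As in the problem of one strong and several weak vortices \cite{BHW12}, existence and stability are then decided by a limiting function of the longitudes alone. A dipole slows down as its momentum increases, so what we need is a local \emph{maximum} of this function.

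\subsection{Weak dipoles}
Fix co-latitudes $\theta_j\in(0,\pi)$ and weights $m_j>0$, for $j=1,\dots,J$. Put $\tau_j=\ln\tan(\theta_j/2)$ and $h_j=\cos\theta_j=-\tanh\tau_j$, and define
\begin{gather*}
F(\phi_1,\dots,\phi_J)=\sum_{j<k}m_jm_k\,w_{jk}(\phi_j-\phi_k),\\
w_{jk}(\phi)=\big(\partial_\tau^2+(h_k-h_j)\partial_\tau-h_jh_k\big)\ln(\cosh\tau-\cos\phi)\Big|_{\tau=\tau_j-\tau_k}.
\end{gather*}

\begin{proposition}\label{prop:dipoles}
Suppose that the points $(\theta_j,\phi_j^*)$ are distinct, that $\phi^*$ is a critical point of $F$, and that the Hessian of $F$ at $\phi^*$ is negative definite modulo simultaneous rotation. Then there are spectrally stable relative equilibria of $2J$ vortices, with two vortices arbitrarily close to each of these points. They can be taken $\CC_n$-symmetric if the set of weighted points is.
\end{proposition}

\begin{proof}
Put $\varepsilon_j=m_jh_j$ and $\gamma_j=\sqrt{m_j/2}\,\sin\theta_j$. For small $s>0$, give the $j$th pair the vorticities and positions
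\[
\kappa_j^\pm=\pm s\gamma_j+\tfrac12s^2\varepsilon_j,\qquad x_j^\pm=\frac{x_j\pm sv_j}{\sqrt{1+s^2|v_j|^2}},
\]
where $x_j\in S^2$ and $0\neq v_j\in T_{x_j}S^2$. For a smooth function $f$, the expression $s^{-2}\sum_\pm\kappa_j^\pm f(x_j^\pm)$ extends smoothly to $s=0$, with value $\varepsilon_jf(x_j)+2\gamma_j\,\dd f(v_j)$.

Take $\xi=1$, and divide both $H_\xi$ and the symplectic form by $s^2$, which does not change the vector field. The symplectic form extends smoothly to $s=0$. Its limit on the $j$th factor is $\varepsilon_j\,\alpha+2\gamma_j\,\dd(\iota_{v_j}\alpha)$, where $\alpha$ is the area form. This is a multiple of the canonical form of $T^*S^2$ plus a magnetic term, and so is non-degenerate. Up to a constant the Hamiltonian becomes
\[
\sum_jH_j^s(x_j,v_j)+s^2I^s,
\]
where $I^s$ comes from the interaction between different pairs. Both $H_j^s$ and $I^s$ are smooth at $s=0$, and $H_j^s$ is invariant under rotation of the $j$th pair about the vertical axis.

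(i) Consider one pair at $s=0$, and drop the index $j$. Its momentum $\mu=\varepsilon x+2\gamma v$ is a submersion to $\R^3$. Up to a constant,
\[
H^0=\gamma^2\ln|v|^2-\mu_3=\gamma^2\ln(|\mu|^2-\varepsilon^2)-\mu_3 .
\]
As a function of $\mu$, this has a critical point at $(0,0,m)$, since $2\gamma^2m=m^2-\varepsilon^2$. The Hessian there is positive in the two horizontal directions and negative in the vertical one. The fibre over this point is a non-degenerate critical circle of $H^0$, on which $x$ has co-latitude $\theta$.

The infinitesimal rotations about horizontal axes span an invariant plane of the linearization, with eigenvalues $\pm\ii$, and the Hessian is positive definite on this plane. The other two eigenvalues are zero.

(ii) On the critical circle, $2\gamma v$ is $m$ times the gradient of the height function, so $\varepsilon+2\gamma\,v\cdot\nabla=m(h-\partial_\tau)$. Moreover
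\[
\|x_j-x_k\|^2=2\sin\theta_j\sin\theta_k\big(\cosh(\tau_j-\tau_k)-\cos(\phi_j-\phi_k)\big).
\]
It follows that the restriction of $I^0$ to the product of the critical circles is $F$ plus a constant.

(iii) The critical circles persist for small $s$. Choose coordinates $(\phi,y)\in\R^J\times\R^{3J}$, depending smoothly on $s$, in which $\phi_j$ is the longitude of $x_j$, and $\sum H_j^s$ depends only on $y$ and is critical at $y=0$. The critical points of the full Hamiltonian are the solutions of
\[
\partial_y\Big(\sum H_j^s+s^2I^s\Big)=0,\qquad\partial_\phi I^s=0 .
\]
On the slice $\sum(\phi_j-\phi_j^*)=0$, the point $(\phi^*,0)$ is a non-degenerate solution at $s=0$. The implicit function theorem gives a locally unique solution for small $s$. By uniqueness it inherits the symmetry of the weighted points.

(iv) At this solution, the $yy$ block of the Hessian has $2J$ positive and $J$ negative eigenvalues, by (i). The mixed block is $O(s^2)$, so the Schur complement of the $yy$ block is $s^2(\dd^2F+o(1))$. This has a null vector, from the rotational symmetry, and $J-1$ negative eigenvalues. So the Hessian has exactly $2J$ positive eigenvalues.

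The linearization has an invariant subspace of dimension $2J$ belonging to the eigenvalues near $\pm\ii$, and a complementary one belonging to those near $0$. These subspaces are orthogonal with respect to the Hessian. By (i) and continuity the Hessian is positive definite on the first, and so it is negative semidefinite on the second. A linear Hamiltonian system with semidefinite Hamiltonian has purely imaginary spectrum, and the proposition follows.
\end{proof}

\subsection{A zigzag chain}
It remains to find a symmetric local maximum of $F$. Suppose that $|\phi|\leq\pi$ and $|\tau|\leq1$, where $\tau=\tau_j-\tau_k$, and put $\varrho=(\phi^2+\tau^2)^{1/2}$. The function $\ln(\cosh\tau-\cos\phi)-\ln\varrho^2$ is smooth on this range, and $|h_j-h_k|\leq|\tau|$. So for $p=1,2$,
\begin{equation}\label{eq:kernel}
|\partial_\phi^p(w_{jk}-f)|\leq C\varrho^{-p},\qquad|\partial_\phi^pw_{jk}|\leq C\varrho^{-2-p},
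\end{equation}
where $f=\partial_\tau^2\ln\varrho^2=2\Re(\phi+\ii\tau)^{-2}$.

When $|\phi|=\sqrt3\,|\tau|$, one has $\partial_\phi f=0$ and $\partial_\phi^2f=-\frac{27}8\phi^{-4}$. Thus, along a line of slope $\pm1/\sqrt3$, every pair of dipoles sits at a maximum of $f$. We join $2n$ such lines into a closed zigzag, and control the corners by making the dipoles there heavy.

\begin{proof}[Proof of Theorem \ref{thm:dipoles}]
Let $\Lambda\geq1$ and the integer $L$ be large, and put $\delta=\pi/(nL)$. Index the dipoles by $j\in\Z/2nL\Z$, and let $|j-k|$ denote the cyclic distance. Put
\[
\tau_j=\frac\delta{\sqrt3}\operatorname{dist}(j,2L\Z),\qquad\phi_j=j\delta+u_j .
\]
The \emph{corners} $j\in L\Z$ have weight $m_j=\Lambda$, and the other dipoles have weight $1$. A \emph{segment} consists of two consecutive corners and the dipoles between them. Constants $C$ may depend on $n$, but not on $\Lambda$ or $L$.

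We maximize $F$ over the compact convex set
\[
\Omega=\Big\{u:\ \sum u_j=0,\ \ |u_{j+1}-u_j|\leq c\,\delta\ \text{ for all }j\Big\}.
\]
By homogeneity of $f$, we can fix $c\in(0,\frac12)$ so that $\partial_\phi^2f\leq-(|j-k|\delta)^{-4}$ on $\Omega$ whenever $j$ and $k$ lie in a common segment. On $\Omega$, every pair has $\varrho\geq\frac12|j-k|\delta$.

Write $F=F_0+F_1+F_2$, as follows. In $F_0$ we put the terms $m_jm_kf$ for pairs in a common segment. In $F_1$ we put the terms $w_{jk}$ with $j=a-i$ and $k=a+i'$, where $a$ is a corner and $0<i,i'<L$. The remainder $F_2$ consists of the terms $m_jm_k(w_{jk}-f)$ for pairs in a common segment, and of terms $m_jm_kw_{jk}$ with $|j-k|\geq L$.

Define a norm on $\{\sum v_j=0\}$ by
\[
\|v\|_*^2=\sum m_jm_k\frac{(v_j-v_k)^2}{|j-k|^4},
\]
where the sum is over pairs in a common segment. Then $\dd F_0(0)=0$, and on $\Omega$ we have $\delta^4\dd^2F_0(v,v)\leq-\|v\|_*^2$. Since $\|v\|_*^2\geq\sum(v_{j+1}-v_j)^2$, we also have
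\begin{equation}\label{eq:holder}
|v_j-v_k|\leq|j-k|^{1/2}\|v\|_* .
\end{equation}

For a corner $a$ and either sign, put $y_i=|v_{a\pm i}-v_a|$ for $0<i<L$. The definition of the norm gives $\Lambda\sum y_i^2/i^4\leq\|v\|_*^2$, and Hardy's inequality gives $\sum y_i^2/i^2\leq4\|v\|_*^2$. Hence
\[
\sum_i\frac{\Lambda+i^2}{i^4}\,y_i^2\leq5\|v\|_*^2 .
\]
Use the second bound in \eqref{eq:kernel} and sum over one of the indices $i,i'$. With the sums below running over all corners and both signs, we obtain on $\Omega$
\begin{align*}
\delta^3|\dd F_1(v)|&\leq C\sum\frac{y_i}{i^2}\leq C\Big(\sum_{i\geq1}\frac1{\Lambda+i^2}\Big)^{1/2}\|v\|_*\leq C\Lambda^{-1/4}\|v\|_*,\\
\delta^4|\dd^2F_1(v,v)|&\leq C\sum\frac{y_i^2}{i^3}\leq C\Lambda^{-1/2}\|v\|_*^2,
\end{align*}
where the last step uses $2\Lambda^{1/2}i\leq\Lambda+i^2$.

By \eqref{eq:kernel}, the $p$th derivative of each term of $F_2$ is at most $C\Lambda^2(|j-k|\delta)^{-p}$ in modulus. Now use \eqref{eq:holder} and $\delta^2\sum_{j\neq k}|j-k|^{-1/2}\leq CL^{-1/2}$ to get
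\[
\delta^3|\dd F_2(v)|\leq C\Lambda^2L^{-1/2}\|v\|_*,\qquad
\delta^4|\dd^2F_2(v,v)|\leq C\Lambda^2L^{-1/2}\|v\|_*^2 .
\]

Choosing first $\Lambda$ and then $L$ large enough, we arrange that
\[
\delta^3|\dd F(0)v|\leq\tfrac c8\|v\|_*,\qquad\delta^4\dd^2F(v,v)\leq-\tfrac12\|v\|_*^2\quad\text{on }\Omega .
\]
On the boundary of $\Omega$ we have $\|u\|_*\geq c\delta$, and there Taylor's formula gives
\[
\delta^4\big(F(u)-F(0)\big)\leq\tfrac18c\delta\|u\|_*-\tfrac14\|u\|_*^2<0 .
\]
So $F$ attains its maximum in the interior of $\Omega$. By strict concavity the maximum is non-degenerate and unique. It is therefore invariant under the shift $j\mapsto j+2L$, which means that the weighted points are $\CC_n$-symmetric. Proposition \ref{prop:dipoles} completes the proof.
\end{proof}

\paragraph{Discussion of results}
\begin{itemize}
\item For $n\geq7$ these relative equilibria have indefinite reduced Hessian, by Theorem \ref{thm:saddle}. They are elliptic in the terminology of \cite{LMR11}, and we make no claim about their nonlinear stability.
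\item The construction uses $4L$ rings, with $L$ large. It would be interesting to know the least number of rings for which spectral stability is possible with $n$ arbitrarily large.
\end{itemize}

\end{document}
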